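\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\Rm}{{\rm Rm}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Hess}{{\rm Hess}\,}
\newcommand{\diam}{{\rm diam}}
\newcommand{\Vol}{{\rm Vol}\,}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\pl}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\begin{document}

\begin{center}
{\Large \bf THE CONVERGENCE TIME OF THE\\[3pt] K\"AHLER-RICCI FLOW WITH NONNEGATIVE\\[6pt] BISECTIONAL CURVATURE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove a convergence estimate for the K\"ahler-Ricci flow on $\PP^n$, valid for every initial metric, in which the rate and the waiting time are optimal and the constants depend only on $n$. On any Fano manifold, if the initial metric has nonnegative bisectional curvature, the waiting time is bounded above and below by multiples of the logarithm of the diameter.
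\end{abstract}

\section{Introduction}

Let $X$ be a Fano manifold of dimension $n$ and $g_0$ a K\"ahler metric whose form $\omega_0=\sqrt{-1}(g_0)_{\bar kj}dz^j\wedge d\bar z^k$ lies in $2\pi c_1(X)$. By \cite{Ca1}, the K\"ahler-Ricci flow
\begin{equation}\label{krf}
\frac{\pl}{\pl t}g_{\bar kj}=g_{\bar kj}-R_{\bar kj},\qquad g(0)=g_0,
\end{equation}
exists for all $t\ge0$. Phong, Song, Sturm and Weinkove \cite[Theorem 1]{PSSW1} proved that it converges exponentially fast to a K\"ahler-Einstein metric if the K-energy is bounded below and the bisectional curvature of $g_0$ is nonnegative and somewhere positive. Our purpose is to give a sharp quantitative form of this theorem.

The qualitative statement is by now well understood. The curvature hypothesis forces $X=\PP^n$ \cite{Mr, SY, Mk}. Chen-Tian \cite{CT} had obtained convergence from the existence of a K\"ahler-Einstein metric, and Chen-Sun-Tian \cite{CST} removed the hypothesis on the K-energy without using \cite{Mr, SY}. On a K\"ahler-Einstein Fano manifold the flow converges from every initial metric, by work of Perelman, Tian-Zhu \cite{TZ} and Collins-Sz\'ekelyhidi \cite{CS}. In view of the recent preprint of Jiang-Li \cite{JL}, this applies whenever the tangent bundle is nef. These results do not tell us how long one must wait before $g(t)$ is close to its limit. For $n=1$, Andrews-Bryan \cite{AB} found a sharp estimate by comparing isoperimetric profiles with the Rosenau solution. We know of no such estimate for $n\ge2$.

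When $g(t)$ converges to $g_\infty$, define the \emph{convergence time}
$$T(g_0)=\inf\{T\ge0\ :\ \tfrac12 g_\infty\le g(t)\le 2g_\infty\ \textrm{ for all }t\ge T\}.$$
We shall estimate it by means of a classical tensor (see \cite{KO, MM, OS}). Let $\Gamma^k_{ij}$ be the Christoffel symbols of a K\"ahler metric $g$ on $\PP^n$ in inhomogeneous coordinates. The \emph{Schwarzian tensor} $S=S(g)$ is
\begin{equation}\label{defS}
\begin{aligned}
S^k_{ij}&=\Gamma^k_{ij}-\frac1{n+1}\left(\delta^k_i\Gamma^l_{lj}+\delta^k_j\Gamma^l_{li}\right)&&\textrm{if } n\ge2,\\
S_{11}&=\pl_1\Gamma^1_{11}-\tfrac12(\Gamma^1_{11})^2&&\textrm{if } n=1.
\end{aligned}
\end{equation}
It is globally defined and vanishes for the Fubini-Study metrics. Put $\nu=1$ if $n\ge2$ and $\nu=2$ if $n=1$, and set
$$\Lambda(g)=\max\Big(1,\ \sup_{\PP^n}|S(g)|_g^{1/\nu}\Big),\qquad \gamma=\frac{n+3}{n+1}.$$
In all our statements, $c$, $C$ and $N$ are positive constants depending only on $n$, and $C_k$ depends only on $n$ and $k$.

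The first theorem needs neither a stability condition nor a curvature condition.

\begin{theorem}\label{thm1}
Let $g_0$ be any K\"ahler metric on $\PP^n$ in the class $2\pi c_1$, and let $\Lambda=\Lambda(g_0)$. Along the flow,
\begin{equation}\label{curv}
|\Rm|\le C\left(1+t^{-1}+\Lambda^2e^{-t}\right)\qquad\textrm{for all }t>0.
\end{equation}
Moreover there is a Fubini-Study metric $g_\infty$ such that, for every $k$,
\begin{equation}\label{main}
\|g(t)-g_\infty\|_{C^k(g_\infty)}\le C_k\left(\Lambda^2e^{-t}\right)^\gamma\qquad\textrm{for all }t\ge2\log\Lambda+C.
\end{equation}
In particular $T(g_0)\le2\log\Lambda+C$.
\end{theorem}

If the bisectional curvature is nonnegative, the diameter alone controls the flow. No upper bound on the curvature of $g_0$ enters.

\begin{theorem}\label{thm2}
Let $X$ be any Fano manifold and suppose that $g_0$ has nonnegative bisectional curvature. Put $D=\max(1,\diam(X,g_0))$. Then there is a K\"ahler-Einstein metric $g_\infty$ such that, for every $k$,
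\begin{equation}\label{mainD}
\|g(t)-g_\infty\|_{C^k(g_\infty)}\le C_k\left(D^Ne^{-t}\right)^\gamma\qquad\textrm{for all }t\ge N\log D+C.
\end{equation}
The convergence time satisfies
\begin{equation}\label{TD}
2\log D-C\le T(g_0)\le N\log D+C.
\end{equation}
\end{theorem}

The waiting time and the rate in Theorem \ref{thm1} are optimal, even among positively curved metrics.

\begin{theorem}\label{thm3}
Let $n\ge1$.

{\rm (i)} There are metrics $g_0$ of positive bisectional curvature on $\PP^n$, with $\Lambda$ arbitrarily large, such that
$$|T(g_0)-2\log\Lambda|+|T(g_0)-2\log D|\le C.$$

{\rm (ii)} There is a metric $g_0$ of positive bisectional curvature on $\PP^n$ such that
$$\liminf_{t\to\infty}\,e^{\gamma t}\|g(t)-g_\infty\|_{C^0(g_\infty)}>0.$$
\end{theorem}

Two limitations should be noted. First, we have not been able to decide whether one can take $N=2$ in Theorem \ref{thm2}. Our $N$ comes from a compactness argument and is not explicit. By Theorem \ref{thm1}, the value $2$ would follow from a bound $\Lambda(g(1))\le CD$. Second, we use the classification in \cite{Mr, SY, Mk} to reduce to $\PP^n$, so we do not obtain a new proof of the Frankel conjecture.

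The exponent $\gamma$ is the one predicted by linearization, so the difficulty lies in the part of the flow which is far from $g_\infty$. The main observation is that $S$ solves a heat equation with no source term. This is the third order computation of Calabi and Yau, in the form given by Phong-Sesum-Sturm \cite{PSS}, with the background connection replaced by the flat projective connection. For $n=1$, a multiple of $|\na S|^2$ is the monotone quantity used by Daskalopoulos-Hamilton-Sesum \cite{DHS} to classify ancient solutions. Section 2 contains the estimates for $S$, and the three theorems are proved in Sections 3, 4 and 5.

\section{Bounds for the Schwarzian tensor}

We write $\DD=\na+\bar\na$ for the covariant derivative and $\Delta=\frac12g^{j\bar k}(\na_j\na_{\bar k}+\na_{\bar k}\na_j)$. The scalar curvature $R=g^{j\bar k}R_{\bar kj}$ has average $n$. The Riemannian metric is $2\,{\rm Re}(g_{\bar kj}dz^j\otimes d\bar z^k)$.

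Under a fractional linear change of coordinates, the inhomogeneous term in the transformation law of $\Gamma^k_{ij}$ has the form $\delta^k_ia_j+\delta^k_ja_i$. It is therefore removed by the trace-free projection in (\ref{defS}). For $n=1$ the inhomogeneous term for $S_{11}$ is the Schwarzian derivative of the coordinate change, which is zero. So $S$ is a tensor in both cases.

The curvature is determined by $S$ up to a constant. To express this, let
$$G_{\bar li\bar mj}=\frac{g_{\bar li}g_{\bar mj}+g_{\bar lj}g_{\bar mi}}{n(n+1)}.$$
Note that $\Rm=RG$ when $n=1$.

\begin{lemma}\label{lemid}
For every $k\ge0$,
$$|\DD^k(\Rm-RG)|\le C_k|\DD^{k+1}S|,\qquad |\DD^{k+1}R|\le C_k|\DD^{k+3-\nu}S|.$$
\end{lemma}

{\it Proof of Lemma \ref{lemid}:} Let $n\ge2$. Since $\pl_{\bar l}\Gamma^k_{ij}=-g^{k\bar m}R_{\bar li\bar mj}$,
\begin{equation}\label{dbarS}
-g_{\bar mk}\na_{\bar l}S^k_{ij}=R_{\bar li\bar mj}-\frac1{n+1}\left(g_{\bar mi}R_{\bar lj}+g_{\bar mj}R_{\bar li}\right).
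\end{equation}
The contraction of the right side with $g^{i\bar l}$ is $\frac n{n+1}(R_{\bar mj}-\frac Rng_{\bar mj})$. Hence the trace-free Ricci tensor, and then $\Rm-RG$, are linear expressions in $\bar\na S$ with parallel coefficients. The divergence of the trace-free Ricci tensor is $(1-\frac1n)\na_jR$, which gives the second inequality.

For $n=1$, write $g=g_{\bar11}$ and $\Gamma=\pl_1\log g$. Then $\pl_{\bar1}\Gamma=-Rg$, so
\begin{equation}\label{dbarS1}
\na_{\bar1}S_{11}=-\pl_1(Rg)+\Gamma Rg=-g\,\pl_1R,
\end{equation}
and the lemma follows. Q.E.D.

\begin{lemma}\label{lemheat}
Along the flow on $\PP^n$ we have $\pl_tS=g^{r\bar l}\na_r\na_{\bar l}S$ and
\begin{equation}\label{heatS}
(\pl_t-\Delta)|S|^2=-\nu|S|^2-|\na S|^2-|\bar\na S|^2.
\end{equation}
Consequently $e^{t}\sup|S(g(t))|^{2/\nu}$ is nonincreasing.
\end{lemma}

{\it Proof of Lemma \ref{lemheat}:} By (\ref{krf}) and the second Bianchi identity,
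$$\pl_t\Gamma^k_{ij}=-g^{k\bar m}\na_iR_{\bar mj}=g^{r\bar l}\na_r\left(-g^{k\bar m}R_{\bar li\bar mj}\right).$$
The tensor in parentheses is $\pl_{\bar l}\Gamma^k_{ij}$. The trace-free projection does not depend on the metric and commutes with $\na$. Applying it gives the equation for $S$ when $n\ge2$. When $n=1$ we have $\pl_t\Gamma=-\pl_1R$, so $\pl_tS_{11}=-\na_1\na_1R$, and the equation follows from (\ref{dbarS1}).

Let $\Ric\cdot S$ denote the action of the Ricci endomorphism as a derivation, with a plus sign on upper indices and a minus sign on lower indices. Then $g^{r\bar l}[\na_r,\na_{\bar l}]S=\Ric\cdot S$, and therefore
$$\Delta|S|^2=2\,{\rm Re}\langle\pl_tS,S\rangle-\langle\Ric\cdot S,S\rangle+|\na S|^2+|\bar\na S|^2.$$
Since $S$ has $\nu$ more lower indices than upper ones,
$$\pl_t|S|^2=2\,{\rm Re}\langle\pl_tS,S\rangle-\langle\Ric\cdot S,S\rangle-\nu|S|^2.$$
Subtracting gives (\ref{heatS}), and the maximum principle gives the last assertion. Q.E.D.

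\begin{lemma}\label{lemder}
Let $K\ge1$ and $t\ge K^{-1}$, and suppose that $|\Rm|\le K$ on $\PP^n\times[t-K^{-1},t]$. Then
$$\sup|\DD^kS(g(t))|\le C_kK^{k/2}\sup|S(g(t-K^{-1}))|.$$
\end{lemma}

{\it Proof of Lemma \ref{lemder}:} Rescale the metric and the time by $K$. By Shi's estimates \cite{Sh}, all derivatives of the curvature are bounded on the second half of the resulting unit interval. There, differentiating the linear equation for $S$ gives
$$(\pl_t-\Delta)|\DD^jS|^2\le-c|\DD^{j+1}S|^2+C_j\sum_{i\le j}|\DD^iS|^2.$$
Let $s$ be the time elapsed since the midpoint. For constants $1=a_0\gg a_1\gg\dots\gg a_k>0$ depending only on $n$ and $k$, the function $F=\sum_ja_js^j|\DD^jS|^2$ satisfies $(\pl_t-\Delta)F\le C_kF$. The result follows from the maximum principle and Lemma \ref{lemheat}. Q.E.D.

\section{Proof of Theorem 1}

We begin with the curvature bound. The idea is that if the curvature were much larger than $|S|^{2/\nu}$, the whole manifold would be a small and nearly round $\PP^n$, which is impossible in the class $2\pi c_1$.

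\begin{lemma}\label{lemcurv}
The estimate (\ref{curv}) holds.
\end{lemma}

{\it Proof of Lemma \ref{lemcurv}:} Let $h(t)=1+t^{-1}+\Lambda^2e^{-t}$. Fix $t_1>0$ and let $A$ be the maximum of $|\Rm|/h$ on $\PP^n\times(0,t_1]$, attained at $(x,t_0)$. We must bound $A$ in terms of $n$, so assume $A\ge4$. Put $K=Ah(t_0)$.

Since $K^{-1}\le\frac14\min(1,t_0)$, we have $h\le2h(t_0)$ on $[t_0-K^{-1},t_0]$. On this interval $|\Rm|\le2K$ and, by Lemma \ref{lemheat}, $|S|\le(2K/A)^{\nu/2}$. Lemmas \ref{lemid} and \ref{lemder} then give, everywhere at time $t_0$,
\begin{equation}\label{pinch}
|\Rm-RG|\le CA^{-1/2}K,\qquad|\DD R|\le CA^{-1/2}K^{3/2}.
\end{equation}
Suppose that $A$ is large. As $|\Rm|(x,t_0)=K$, we get $|R(x,t_0)|\ge cK$. The inequality $(\pl_t-\Delta)R\ge R^2/n-R$ implies $R\ge-n/t_0\ge-nK/A$ at time $t_0$. Hence $R(x,t_0)\ge cK$.

By (\ref{pinch}), after decreasing $c$, we have $\Ric\ge cKg$ on the ball of radius $cA^{1/2}K^{-1/2}$ about $x$. By the Bonnet-Myers argument, a minimizing geodesic contained in this ball has length at most $CK^{-1/2}$. For large $A$ the ball is therefore all of $\PP^n$. Since $R$ has average $n$, it follows that $A\le K\le C$. Q.E.D.

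\begin{lemma}\label{lemsmall}
There is $\delta_0=\delta_0(n)\in(0,1)$ with the following property. If $\delta=\sup|S(g_0)|\le\delta_0$, then there is a Fubini-Study metric $g_\infty$ such that
$$\|g(t)-g_\infty\|_{C^k(g_\infty)}\le C_k\,\delta\,e^{-\gamma t}\qquad\textrm{for all }t\ge1\textrm{ and all }k.$$
\end{lemma}

{\it Proof of Lemma \ref{lemsmall}:} By Lemma \ref{lemcurv}, $|\Rm|\le C$ for $t\ge\frac12$. So Lemmas \ref{lemid}, \ref{lemheat} and \ref{lemder} give, for $t\ge1$,
$$|\DD^k(\Rm-RG)|+|\DD^{k+1}R|\le C_k\delta e^{-t/2}.$$
At each time there is a point where $R=n$. If $\delta_0$ is small, then $\Ric\ge\frac12g$ on the ball of radius $c/\delta_0$ about that point, and the Bonnet-Myers argument bounds the diameter by $C$. Thus $|R-n|\le C\delta e^{-t/2}$, and
$$|\DD^k\pl_tg|=|\DD^k(\Ric-g)|\le C_k\delta e^{-t/2}.$$
Integrating in time, by induction on $k$ as in \cite[\S14 and \S17]{H}, we obtain a smooth limit $g_\infty$ with $\|g(t)-g_\infty\|_{C^k(g_\infty)}\le C_k\delta e^{-t/2}$. The limit has $\Rm=nG$, so it is a Fubini-Study metric. Any two such metrics are holomorphically isometric, so the constants below do not depend on which one occurs.

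It remains to improve the rate. Write $\omega(t)=\omega_\infty+\sqrt{-1}\pl\bar\pl\varphi$ with $\int\varphi\,\omega_\infty^n=0$. Up to a function of $t$ alone, $\pl_t\varphi=\log(\omega^n/\omega_\infty^n)+\varphi$. Hence, for $t\ge1$,
\begin{equation}\label{lin}
\pl_t\varphi=(\Delta_\infty+1)\varphi+Q,\qquad\int Q\,\omega_\infty^n=0,\qquad\|Q\|_{C^k}\le C_k\|\varphi\|^2_{C^{k+2}}.
\end{equation}
The positive eigenvalues of $-\Delta_\infty$ are $j(j+n)/(n+1)$ for $j\ge1$. The first two are $1$ and $1+\gamma$. Write $\varphi=\varphi_1+\varphi'$ and $Q=Q_1+Q'$, where the first terms lie in the first eigenspace and the second terms are orthogonal to it.

Suppose that for some $a>0$ we have $\|\varphi\|_{C^k}\le C_k\delta e^{-at}$ for all $k$ and all $t\ge1$. Then every $C^k$ norm of $Q$ is at most $C_k\delta^2e^{-2at}$. Since $\varphi\to0$, we have $\varphi_1(t)=-\int_t^\infty Q_1\,ds$. In the Sobolev norms defined by $\Delta_\infty$, Duhamel's formula gives
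$$\|\varphi'(t)\|_{H^k}\le e^{-\gamma(t-1)}\|\varphi'(1)\|_{H^k}+\int_1^te^{-\gamma(t-s)}\|Q'(s)\|_{H^k}\,ds.$$
So $a$ may be replaced by $\min(2a,\gamma)$, provided $2a\ne\gamma$. We may start from $a=\gamma/5<1/2$, and we reach $a=\gamma$ in three steps. Q.E.D.

{\it Proof of Theorem \ref{thm1}:} The bound (\ref{curv}) is Lemma \ref{lemcurv}. By Lemma \ref{lemheat}, $\sup|S|\le\delta_0$ at the time $t_1=2\log(\Lambda/\delta_0)$. Lemma \ref{lemsmall}, applied to the flow starting at $g(t_1)$, gives $\|g(t)-g_\infty\|_{C^k(g_\infty)}\le C_ke^{-\gamma(t-t_1)}$ for $t\ge t_1+1$. This is (\ref{main}). Q.E.D.

\section{Proof of Theorem 2}

We use three known facts about nonnegative bisectional curvature.
\begin{enumerate}
\item[(i)] It is preserved by the flow \cite{B, Mk}. It implies $\Ric\ge0$ and $|\Rm|\le CR$.
\item[(ii)] A compact simply connected K\"ahler manifold with this property is holomorphically isometric to a product of projective spaces, with metrics of nonnegative bisectional curvature, and irreducible compact Hermitian symmetric spaces, with symmetric metrics \cite{Mk}.
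\item[(iii)] Cao's Harnack inequality \cite{Ca2}: for $t>0$ and every $(1,0)$ vector $Y$,
\begin{equation}\label{harnack}
\pl_tR+\frac R{1-e^{-t}}+2\,{\rm Re}(YR)+\Ric(Y,\bar Y)\ge0.
\end{equation}
\end{enumerate}

Fano manifolds are simply connected, so (ii) applies to $(X,g_0)$. The K\"ahler form of each factor lies in its class $2\pi c_1$. The symmetric factors therefore satisfy $\Ric=g$, are fixed by the flow, and have diameter at most $C$. The flow on $X$ is the product of the flows on the factors, the diameter of $X$ is comparable to that of its largest factor, and $\gamma$ decreases with $n$. So it suffices to treat one projective factor.

For the rest of this section, $X=\PP^n$ and $g(t)$ has nonnegative bisectional curvature. We know from Theorem \ref{thm1} that $g(t)$ converges smoothly. We may thus define a smooth positive function, bounded on $X\times[0,\infty)$, by
$$u(x,t)=\int_t^\infty e^{t-s}R(x,s)\,ds.$$
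The next lemma is a version of Perelman's estimates (see \cite{ST}) whose constants do not depend on $g_0$.

\begin{lemma}\label{lemu}
We have $R_{\bar kj}+\pl_j\pl_{\bar k}u=g_{\bar kj}$ and $\pl_tu=u-R=\Delta u+u-n$. For $t\ge1$,
\begin{equation}\label{grad}
|\na u|^2+R\le3u.
\end{equation}
For $t\ge2$ and every $k$,
\begin{equation}\label{poly}
|\DD^k\Rm|+|\DD^ku|\le C_k(1+u)^{1+k/2}.
\end{equation}
\end{lemma}

{\it Proof of Lemma \ref{lemu}:} Since $\pl_s(e^{-s}g)=-e^{-s}\Ric$,
\begin{equation}\label{intric}
\int_t^\infty e^{t-s}\Ric(s)\,ds=g(t).
\end{equation}
The first identity follows from this, the formula $\pl_sR_{\bar kj}=\pl_j\pl_{\bar k}R$ and an integration by parts in $s$. The formulas for $\pl_tu$ are then immediate.

Fix a vector $Y$ at $x$. Applying (\ref{harnack}) to all complex multiples of $Y$ gives, for $s\ge1$,
$$|YR|^2\le\Ric(Y,\bar Y)\,(\pl_sR+2R),\qquad \pl_sR+2R\ge0.$$
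By the Cauchy-Schwarz inequality and (\ref{intric}),
$$|Yu|^2\le|Y|^2_{g(t)}\int_t^\infty e^{t-s}(\pl_sR+2R)\,ds=|Y|_{g(t)}^2(3u-R).$$
This proves (\ref{grad}). In particular, for $t\ge1$, the function $\sqrt u$ is $2$-Lipschitz and $|\pl_tu|\le2u$.

Now let $t\ge2$ and $r=(1+u(x,t))^{-1/2}$. Then $u$ and $|\Rm|$ are at most $Cr^{-2}$ on $B_{g(t)}(x,r)\times[t-r^2,t]$. Shi's local estimates bound $\DD^k\Rm$. The bound for $\DD^ku$ follows from interior estimates for $\Delta u=n-R$, pulled back by $\exp_x$ to a ball of radius $cr$. Q.E.D.

Let $Z=\int e^{-u}\omega^n$, $d\mu=Z^{-1}e^{-u}\omega^n$ and $m=\int u\,d\mu$. The operator $Lf=-\Delta f+g^{j\bar k}\na_ju\na_{\bar k}f$ is self-adjoint on complex-valued functions in $L^2(\mu)$. Futaki's Bochner formula \cite[\S2.4]{F} states that
\begin{equation}\label{bochner}
\langle Lf,f\rangle=\int|\bar\na f|^2d\mu,\qquad\langle L(L-1)f,f\rangle=\int|\bar\na\bar\na f|^2d\mu.
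\end{equation}
So the nonzero eigenvalues of $L$ are at least $1$. Equivalently, we have the Poincar\'e inequality $\int f^2d\mu-(\int f\,d\mu)^2\le\int|\na f|^2d\mu$ for real $f$. Hence
$$E(t)=\int|\na u|^2d\mu-\int(u-m)^2d\mu\ge0.$$
It is well known that $E$ is the rate of decrease of an entropy (see \cite{He}).

\begin{lemma}\label{lemE}
We have $m\le n$ and $\int_1^\infty E\,dt\le2n\log D+C$. For $t\ge2$,
\begin{equation}\label{hessu}
\int|\na\na u|^2d\mu\le CE^{1/2}.
\end{equation}
\end{lemma}

{\it Proof of Lemma \ref{lemE}:} From $\pl_t(e^{-u}\omega^n)=(n-u)e^{-u}\omega^n$ we get
$$\frac d{dt}\log Z=n-m,\qquad\frac{dm}{dt}=m-n+E.$$
If $m>n$ at some time, then $m$ grows exponentially, whereas $u$ is bounded. So $m\le n$.

Let $V=\int\omega^n$ and $H=-m-\log(Z/V)$. This is the entropy of $\mu$ relative to $\omega^n/V$, so $H\ge0$. Also $dH/dt=-E$. At time $1$ choose $p$ with $u(p)\le n$. Then $u\le C$ on $B(p,1)$. Since $\Ric\ge0$, we have $g(1)\le e\,g_0$, and the Bishop-Gromov inequality gives $Z/V\ge cD^{-2n}$. Hence $\int_1^\infty E\,dt\le H(1)\le2n\log D+C$.

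For an integer $k\ge2$, the Poincar\'e inequality for $u^{k/2}$ and (\ref{grad}) give
$$\int u^kd\mu\le\Big(\int u^{k/2}d\mu\Big)^2+\frac{3k^2}4\int u^{k-1}d\mu.$$
By induction $\int u^kd\mu\le C_k$. With (\ref{poly}) this yields $\int|\bar\na Lu|^2d\mu\le C$. Expand $u-m=\sum_{\lambda\ge1}u_\lambda$ in eigenfunctions of $L$. By (\ref{bochner}),
$$\int|\na\na u|^2d\mu=\sum\lambda(\lambda-1)\|u_\lambda\|^2\le\Big(\sum(\lambda-1)\|u_\lambda\|^2\Big)^{\frac12}\Big(\sum\lambda^3\|u_\lambda\|^2\Big)^{\frac12}.$$
The two sums on the right are $E$ and $\int|\bar\na Lu|^2d\mu$. Q.E.D.

We also need a local form of an observation of Mok \cite[Proposition 1.1]{Mk}.

\begin{lemma}\label{lemmok}
Let $g(t)$ solve the flow equation on $U\times(t_0-\ve,t_0]$, where $U$ is any complex manifold, with nonnegative bisectional curvature. If $R(v,\bar v,v,\bar v)=0$ for a vector $v$ at $(x,t_0)$, then $\Ric(v,\bar v)=0$.
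\end{lemma}

{\it Proof of Lemma \ref{lemmok}:} The first variation in $v$ gives $R(w,\bar v,v,\bar v)=0$ for all $w$. For $z\in{\mathbf C}$,
$$0\le R(v+zw,\overline{v+zw},v-zw,\overline{v-zw})=-2\,{\rm Re}\big(z^2R(w,\bar v,w,\bar v)\big)+O(|z|^3).$$
So $R(w,\bar v,w,\bar v)=0$ for all $w$. Extend $v$ by radial parallel transport at time $t_0$, independently of $t$. In a unitary frame, the evolution equation of the curvature now reduces at $(x,t_0)$ to
$$(\pl_t-\Delta)R(v,\bar v,v,\bar v)=2\sum_{p,q}|R(v,\bar v,e_p,\bar e_q)|^2.$$
The left side is nonpositive, because $(x,t_0)$ is a minimum point. So $R(v,\bar v,\cdot,\cdot)=0$. Q.E.D.

The main step is to show that $S$ is bounded as soon as $E$ is small. We exclude collapsing by a weighted version of Klingenberg's shortest loop argument \cite{K}, using the variation field $J\sigma'$ of Tsukamoto \cite{Ts}.

\begin{lemma}\label{lemgap}
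There is $\ve_0=\ve_0(n)>0$ such that if $t\ge2$ and $E(t)\le\ve_0$, then $\Lambda(g(t))\le C$.
\end{lemma}

{\it Proof of Lemma \ref{lemgap}:} Otherwise there are flows and times $t_i\ge2$ with $E\to0$ and $\sup|S|\to\infty$. We work at time $t_i$ of the $i$th flow, suppress the index $i$, and pass to subsequences freely. Constants in this proof may depend on the sequence, but not on $i$.

{\it Step 1: choice of a base point.} Since $m\le n$, the set $\{u\le2n\}$ has $\mu$-measure at least $\frac12$. Choose a maximal $1$-separated subset $\{x_j\}$ of it. The balls $B(x_j,1)$ cover this set. By the Bishop-Gromov inequality, the balls $B(x_j,r)$ have multiplicity at most $Cr^{2n}$ for $r\ge1$. So by (\ref{hessu}) one of the $x_j$, call it $p$, satisfies
$$\int_{B(p,r)}|\na\na u|^2d\mu\le Cr^{2n}E^{1/2}\mu(B(p,1)).$$
Let $r=r_i\to\infty$ so slowly that $r^{2n}E^{1/2}\to0$.

On a ball of any fixed radius about $p$, Lemma \ref{lemu} bounds $u$, $\Rm$ and all their derivatives. Every ball of a fixed small radius inside it has measure comparable to $\mu(B(p,1))$. It follows that $\na\na u\to0$ uniformly on balls of fixed radius about $p$. In Riemannian terms, on such balls,
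\begin{equation}\label{sol}
\Ric+\Hess u=g+o(1),\qquad\Hess u(J\cdot,J\cdot)=\Hess u+o(1).
\end{equation}

{\it Step 2: a bounded sublevel set.} We argue as in \cite{CZ}. Fix $r_0\ge2$ and suppose that $u(x)\le2n+1$ and $d(p,x)=r_0$. On the unit balls about $p$ and $x$, the curvature and $|du|$ are bounded in terms of $n$. The second variation formula then gives $\int\Ric(\sigma',\sigma')\le C$ along a minimizing geodesic $\sigma$ from $p$ to $x$, with $C$ independent of $r_0$. Integrating (\ref{sol}) along $\sigma$ yields $r_0\le C+o(1)$. So we can fix $r_0$ such that no such $x$ exists for large $i$.

Cover $B(p,r_0+1)$ by a bounded number of balls whose radius is fixed and much smaller than the conjugate radius. Pull back $g$ and $u$ by the exponential maps to balls of twice that radius. These pullbacks converge smoothly along a subsequence. By Sard's theorem, some $b\in(2n,2n+1)$ is a regular value of all the limit functions. Hence there is $\kappa>0$ such that, for large $i$, we have $|du|\ge\kappa$ on $B(p,r_0+1)\cap\{|u-b|\le\kappa\}$. The set
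$$\Omega=B(p,r_0)\cap\{u\le b\}$$
is compact, contains $p$, and has its boundary in $\{u=b\}$.

{\it Step 3: there are no short loops.} Fix $A>0$ with $A\kappa^2>|\Hess u|$ on $B(p,r_0+1)$ for all $i$. Put $f=Au$ and $\tilde g=e^{2f}g$. On $B(p,r_0+1)$, the metric $\tilde g$ is uniformly equivalent to $g$ and has uniformly bounded curvature. We claim that its injectivity radius at $p$ is bounded away from zero.

If not, there are $\tilde g$-geodesic loops at $p$ with lengths tending to zero. Let $\sigma$ be a shortest nonconstant $\tilde g$-geodesic loop among those based at points of $\Omega$. Its lift by the exponential map of $\tilde g$ at the base point does not close up. By continuity, the same holds for every closed curve $\sigma_1$ sufficiently $C^1$-near $\sigma$. The radial segment to the endpoint of the lift of $\sigma_1$ projects to a nonconstant geodesic loop, which is no longer than $\sigma_1$ by the Gauss lemma. So $\sigma$ minimizes $\tilde g$-length among nearby closed curves based in $\Omega$.

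Let $s$ be $g$-arclength on $\sigma$ and $\xi=d\sigma/ds$. Under the flow of $-{\rm grad}\,u$, the derivative of the $\tilde g$-length is
$$-\int_\sigma\left(A|du|^2+\Hess u(\xi,\xi)\right)e^f\,ds.$$
If the base point were on $\pl\Omega$, this would be negative, and the flow would move the base point into $\Omega$. So the base point is interior. Therefore $\sigma$ is a smooth closed $\tilde g$-geodesic with nonnegative second variation.

The geodesic equation says that $\zeta=\DD_\xi\xi$ is the normal component of ${\rm grad}\,f$. Thus $f_{ss}=\Hess f(\xi,\xi)+|\zeta|^2$, and
\begin{equation}\label{first}
\int_\sigma\left(|\zeta|^2+\Hess f(\xi,\xi)\right)e^fds=-\int_\sigma f_s^2\,e^fds\le0.
\end{equation}
Consider the variation $\exp_{\sigma(s)}(hJ\xi)$, taken with respect to $g$. Let $\theta=\langle\zeta,J\xi\rangle=df(J\xi)$, and let $K\ge0$ be the sectional curvature of the plane spanned by $\xi$ and $J\xi$. Since $\DD_\xi(J\xi)=J\zeta$, the first and second $h$-derivatives of the speed at $h=0$ are $-\theta$ and $|\zeta|^2-\theta^2-K$. Those of $f$ are $\theta$ and $\Hess f(J\xi,J\xi)$. The second variation of the $\tilde g$-length is therefore
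\begin{equation}\label{second}
\int_\sigma\left(|\zeta|^2-2\theta^2-K+\Hess f(J\xi,J\xi)\right)e^fds\ge0.
\end{equation}
Take averages over $\sigma$ with weight $e^fds$. By (\ref{first}), (\ref{second}) and the second relation in (\ref{sol}), the average of $K$ tends to zero. By (\ref{first}) and the first relation in (\ref{sol}), the average of $\Ric(\xi,\xi)$ is at least $1-o(1)$. Since $\Ric$ is bounded, we can choose a point of $\sigma$ at which $K=o(1)$ and $\Ric(\xi,\xi)\ge\frac12$.

Pull back the flows by the exponential maps at these points. By Lemma \ref{lemu} and Shi's estimates, a subsequence converges smoothly on a backward parabolic neighborhood. The limit contradicts Lemma \ref{lemmok}. This proves the claim, and so $\Vol B(p,1)\ge c$.

{\it Step 4: conclusion.} If $d(p,x)=r\ge2$, then $B(p,1)\subset B(x,r+1)\setminus B(x,r-1)$. The Bishop-Gromov inequality gives $\Vol B(p,1)\le\frac{4n}{r+1}\Vol X$. So the diameters are bounded. By Lemma \ref{lemu}, the curvature and all its derivatives are bounded on $X$, and the volume is fixed. A subsequence therefore converges in the Cheeger-Gromov sense to a compact simply connected K\"ahler manifold $X_\infty$ with nonnegative bisectional curvature.

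By (\ref{dbarS}) and (\ref{dbarS1}), the tensors $\hat S=S/\sup|S|$ satisfy $\bar\pl\hat S\to0$ in $C^\infty$. By elliptic estimates they subconverge to a nonzero holomorphic tensor $S_\infty$ on $X_\infty$, with $\nu$ more lower indices than upper ones. By (ii), $X_\infty$ carries a K\"ahler metric with $\Ric=g$. In that metric $\Delta|S_\infty|^2=|\na S_\infty|^2+\nu|S_\infty|^2$, so $S_\infty=0$. This is a contradiction. Q.E.D.

{\it Proof of Theorem \ref{thm2}:} By Lemma \ref{lemE} there is a time $t_1$ with
$$2\le t_1\le2+\ve_0^{-1}(2n\log D+C),\qquad E(t_1)\le\ve_0.$$
By Lemma \ref{lemgap}, $\Lambda(g(t_1))\le C$. Theorem \ref{thm1}, applied to the flow starting at $g(t_1)$, gives (\ref{mainD}) with $N=2n/\ve_0$. The upper bound in (\ref{TD}) follows.

For the lower bound, let $t_2=\max(1,T(g_0))$. Then $g(t_2)\le2g_\infty$, so the diameter of $g(t_2)$ is at most $C$. Since $\min u\le n$, (\ref{grad}) gives $R\le C$ at time $t_2$. Put $\tau=1-e^{-t}$ and $\hat g(\tau)=e^{-t}g(t)$, so that $\pl_\tau\hat g=-\Ric(\hat g)$. By (\ref{harnack}) with $Y=0$, the function $\tau R(\hat g)=(e^t-1)R(g)$ is nondecreasing in time. Hence
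$$0\le\Ric(\hat g)\le Ce^{t_2}\tau^{-1}\hat g\qquad\textrm{for }0<\tau\le\tau_2=1-e^{-t_2}.$$
Along a Ricci flow with $\Ric\le Kg$, distances decrease at a rate at most $C\sqrt K$ \cite[Lemma 8.3(b)]{P}. Therefore
$$\diam(X,g_0)\le\diam(X,\hat g(\tau_2))+Ce^{t_2/2}\int_0^1\tau^{-1/2}d\tau\le Ce^{t_2/2}.$$
This gives $T(g_0)\ge2\log D-C$. Q.E.D.

\section{Proof of Theorem 3}

For part (i) we use Calabi's ansatz \cite{Cl}. Put $a=n+1$. Let $f$ be smooth on $[0,a]$ and positive in the interior, with $f(0)=f(a)=0$ and $f'(0)=-f'(a)=1$. On ${\mathbf C}^n\setminus\{0\}$ let $\omega=\sqrt{-1}\pl\bar\pl F(\log|z|^2)$, where $y=F'$ takes values in $(0,a)$ and $F''=f(y)$. Then $\omega$ extends to a K\"ahler form on $\PP^n$ in $2\pi c_1$. The choice $f=y(1-y/a)$ gives a Fubini-Study metric.

\begin{lemma}\label{lemcal}
If $f''<0$ on $[0,a]$, this metric has positive bisectional curvature. Its diameter is at least $a/\sqrt{2\max f}$, and
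\begin{align*}
|S|&\le Cf^{-1/2}\,|f'+1-2f/y|&&\textrm{if }n\ge2,\\
|S|&=f^{-1}\,|ff''+\tfrac12(1-f'^2)|&&\textrm{if }n=1.
\end{align*}
\end{lemma}

{\it Proof of Lemma \ref{lemcal}:} By symmetry we may compute at $(z^1,0,\dots,0)$. There the metric is diagonal, with $g_{\bar11}=f/|z^1|^2$ and $g_{\bar\alpha\alpha}=y/|z^1|^2$ for $\alpha\ge2$. The nonzero Christoffel symbols are
$$\Gamma^1_{11}=\frac{f'-1}{z^1},\qquad\Gamma^\alpha_{1\alpha}=\Gamma^\alpha_{\alpha1}=\frac{f/y-1}{z^1}.$$
For $n\ge2$ it follows that $S$ is the trace-free part of
$$\frac{f'+1-2f/y}{z^1}\,dz^1\otimes dz^1\otimes\pl_1.$$
For $n=1$ we get $S_{11}=(z^1)^{-2}(ff''+\frac12(1-f'^2))$. This proves the assertions about $S$. The diameter bound follows from $|dy|^2=2f$.

Write vectors as $v=(v_1,v')$ and $w=(w_1,w')$ in the unitary frame along the coordinate axes. A direct computation gives
\begin{align*}
R(v,\bar v,w,\bar w)={}&-f''\,|v_1w_1|^2+\frac{f-yf'}{y^2}\,|v_1w'+w_1v'|^2\\
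&+\frac{y-f}{y^2}\left(|v'|^2|w'|^2+|\langle v',w'\rangle|^2\right).
\end{align*}
If $f''<0$, Taylor's formula shows that the three coefficients have a positive lower bound on $(0,a)$. The three terms vanish together only when $v=0$ or $w=0$. By continuity the bisectional curvature is positive on all of $\PP^n$. Q.E.D.

{\it Proof of Theorem \ref{thm3}:} (i) For $0<\ve\le1$ take
$$f(y)=\ve\,\frac{\cosh(a/2\ve)-\cosh((y-a/2)/\ve)}{\sinh(a/2\ve)}.$$
For $n=1$ this is the profile of the Rosenau solution. It satisfies the boundary conditions, and $f\le\ve$, $|f'|\le1$ and $0<-f''\le2/\ve$. Let $d=\min(y,a-y,\ve)$. These bounds and concavity give
$$f\ge d/8,\qquad|f'+1-2f/y|+|1-f'^2|\le Cd/\ve.$$
By Lemma \ref{lemcal}, the bisectional curvature is positive, $\Lambda\le C\ve^{-1/2}$ and $D\ge c\,\ve^{-1/2}$. Theorems \ref{thm1} and \ref{thm2} now give, with $C$ changing from term to term,
$$\log\frac1\ve-C\le2\log D-C\le T(g_0)\le2\log\Lambda+C\le\log\frac1\ve+C.$$
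Letting $\ve\to0$ proves (i).

(ii) Let $g_{FS}$ be the standard Fubini-Study metric. In homogeneous coordinates, the function $|\sum Z_j^2|^2/|Z|^4$ is nonconstant and $O(n+1)$-invariant. It lies in the sum of the eigenspaces of $-\Delta_{FS}$ with eigenvalues $0$, $1$ and $1+\gamma$. The group $O(n+1)$ acts irreducibly on ${\mathbf C}^{n+1}$, so by Schur's lemma the eigenspace with eigenvalue $1$ has no nonzero invariant vector. Subtracting the mean and normalizing, we obtain an invariant function $\psi$ with $-\Delta_{FS}\psi=(1+\gamma)\psi$ and $\int\psi^2\omega_{FS}^n=1$.

For small $\ve>0$, the metric $\omega_0=\omega_{FS}+\ve\sqrt{-1}\pl\bar\pl\psi$ has positive bisectional curvature, and $\sup|S|\le C\ve$. The limit $g_\infty$ is an $O(n+1)$-invariant Fubini-Study metric, so it equals $g_{FS}$, again by Schur's lemma.

With $\varphi$ as in (\ref{lin}), let $\beta(t)=e^{\gamma t}\int\varphi\psi\,\omega_{FS}^n$. Smooth dependence on the initial data gives $\beta(1)=\ve+O(\ve^2)$. Lemma \ref{lemsmall} and (\ref{lin}) give $|\beta'(t)|\le C\ve^2e^{-\gamma t}$ for $t\ge1$. So, for small $\ve$ and all $t\ge1$,
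$$\frac\ve2\le\beta(t)=-\frac{e^{\gamma t}}{1+\gamma}\int\psi\,\Delta_{FS}\varphi\;\omega_{FS}^n\le Ce^{\gamma t}\|g(t)-g_\infty\|_{C^0(g_\infty)}.$$
This proves (ii). Q.E.D.

\begin{thebibliography}{PSSW1}
\small

\bibitem[AB]{AB} B. Andrews and P. Bryan, {\it Curvature bounds by isoperimetric comparison for normalized Ricci flow on the two-sphere}, Calc. Var. Partial Differential Equations 39 (2010), 419--428.

\bibitem[B]{B} S. Bando, {\it On the classification of three-dimensional compact Kaehler manifolds of nonnegative bisectional curvature}, J. Differential Geom. 19 (1984), 283--297.

\bibitem[Cl]{Cl} E. Calabi, {\it Extremal K\"ahler metrics}, in Seminar on Differential Geometry, Ann. of Math. Stud. 102 (1982), 259--290.

\bibitem[Ca1]{Ca1} H.-D. Cao, {\it Deformation of K\"ahler metrics to K\"ahler-Einstein metrics on compact K\"ahler manifolds}, Invent. Math. 81 (1985), 359--372.

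\bibitem[Ca2]{Ca2} H.-D. Cao, {\it On Harnack's inequalities for the K\"ahler-Ricci flow}, Invent. Math. 109 (1992), 247--263.

\bibitem[CZ]{CZ} H.-D. Cao and D. Zhou, {\it On complete gradient shrinking Ricci solitons}, J. Differential Geom. 85 (2010), 175--185.

\bibitem[CST]{CST} X.X. Chen, S. Sun and G. Tian, {\it A note on K\"ahler-Ricci soliton}, Int. Math. Res. Not. (2009), 3328--3336.

\bibitem[CT]{CT} X.X. Chen and G. Tian, {\it Ricci flow on K\"ahler-Einstein manifolds}, Duke Math. J. 131 (2006), 17--73.

\bibitem[CS]{CS} T. Collins and G. Sz\'ekelyhidi, {\it The twisted K\"ahler-Ricci flow}, J. Reine Angew. Math. 716 (2016), 179--205.

\bibitem[DHS]{DHS} P. Daskalopoulos, R. Hamilton and N. Sesum, {\it Classification of ancient compact solutions to the Ricci flow on surfaces}, J. Differential Geom. 91 (2012), 171--214.

\bibitem[F]{F} A. Futaki, {\it K\"ahler-Einstein metrics and integral invariants}, Lecture Notes in Math. 1314, Springer, 1988.

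\bibitem[H]{H} R. Hamilton, {\it Three-manifolds with positive Ricci curvature}, J. Differential Geom. 17 (1982), 255--306.

\bibitem[He]{He} W. He, {\it K\"ahler-Ricci soliton and $H$-functional}, Asian J. Math. 20 (2016), 645--663.

\bibitem[JL]{JL} T. Jiang and J. Li, {\it Homogeneity of convex rationally connected varieties}, preprint, arXiv:2612.40929.

\bibitem[K]{K} W. Klingenberg, {\it Contributions to Riemannian geometry in the large}, Ann. of Math. 69 (1959), 654--666.

\bibitem[KO]{KO} S. Kobayashi and T. Ochiai, {\it Holomorphic projective structures on compact complex surfaces}, Math. Ann. 249 (1980), 75--94.

\bibitem[Mk]{Mk} N. Mok, {\it The uniformization theorem for compact K\"ahler manifolds of nonnegative holomorphic bisectional curvature}, J. Differential Geom. 27 (1988), 179--214.

\bibitem[MM]{MM} R. Molzon and K. Pinney Mortensen, {\it The Schwarzian derivative for maps between manifolds with complex projective connections}, Trans. Amer. Math. Soc. 348 (1996), 3015--3036.

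\bibitem[Mr]{Mr} S. Mori, {\it Projective manifolds with ample tangent bundles}, Ann. of Math. 110 (1979), 593--606.

\bibitem[OS]{OS} B. Osgood and D. Stowe, {\it The Schwarzian derivative and conformal mapping of Riemannian manifolds}, Duke Math. J. 67 (1992), 57--99.

\bibitem[P]{P} G. Perelman, {\it The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem[PSS]{PSS} D.H. Phong, N. Sesum and J. Sturm, {\it Multiplier ideal sheaves and the K\"ahler-Ricci flow}, Comm. Anal. Geom. 15 (2007), 613--632.

\bibitem[PSSW]{PSSW1} D.H. Phong, J. Song, J. Sturm and B. Weinkove, {\it The K\"ahler-Ricci flow with positive bisectional curvature}, Invent. Math. 173 (2008), 651--665.

\bibitem[ST]{ST} N. Sesum and G. Tian, {\it Bounding scalar curvature and diameter along the K\"ahler Ricci flow (after Perelman)}, J. Inst. Math. Jussieu 7 (2008), 575--587.

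\bibitem[Sh]{Sh} W.-X. Shi, {\it Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. 30 (1989), 223--301.

\bibitem[SY]{SY} Y.-T. Siu and S.-T. Yau, {\it Compact K\"ahler manifolds of positive bisectional curvature}, Invent. Math. 59 (1980), 189--204.

\bibitem[TZ]{TZ} G. Tian and X. Zhu, {\it Convergence of K\"ahler-Ricci flow}, J. Amer. Math. Soc. 20 (2007), 675--699.

\bibitem[Ts]{Ts} Y. Tsukamoto, {\it On K\"ahlerian manifolds with positive holomorphic sectional curvature}, Proc. Japan Acad. 33 (1957), 333--335.

\end{thebibliography}

\end{document}
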